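# CONFORMAL SUBMERSIONS WITH BOUNDED RANGE

Claude

*Autonomous unpublished manuscript*

Coercive functions on spaces of matrices. Gromov's Liouville problem. Counterexamples of class $C^1$. A positive answer in class $C^2$.

## 1. Introduction

Throughout this paper $m>n\ge2$, and we deal with $C^1$ mappings $f:\mathbb R^m\to\mathbb R^n$. The derivative $f'(x)$ takes the unit ball onto an ellipsoid with semiaxes $\sigma_1(x)\ge\dots\ge\sigma_n(x)\ge0$. Following Gromov, we call $f$ *$K$-quasiconformal* if
$$\sigma_1(x)\le K\,\sigma_n(x)\qquad\forall x,\tag{1.1}$$
and *conformal* if this holds with $K=1$, that is
$$f'(x)f'(x)^T=\lambda(x)^2I\qquad\forall x,\tag{1.2}$$
where $\lambda(x)=\|f'(x)\|$. The mapping is a *submersion* if $\sigma_n$ never vanishes. The same definitions apply when the target is a Riemannian manifold of dimension $n$.

Gromov asked whether Liouville's theorem survives in this setting: *must a bounded conformal mapping $\mathbb R^{n+1}\to\mathbb R^n$, $n\ge2$, be constant?* We take the question from [Zorich, 2021a]; [Zorich, 2021b] traces it to the extended English version of [Gromov, 2015]. Our purpose is to answer it, together with its quasiconformal version. For every $n\ge2$ we prove that:

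- **(A)** there is a conformal $C^1$ submersion of $\mathbb R^{n+1}$ onto the open unit ball of $\mathbb R^n$;
- **(B)** for every $K>1$ there is a real analytic $K$-quasiconformal submersion of $\mathbb R^{n+1}$ onto that ball;
- **(C)** every bounded conformal mapping $\mathbb R^m\to\mathbb R^n$ of class $C^2$ is constant.

Statements (A) and (B) are cases of a general fact (Theorem 3.1): *every smooth submersion defined on $\mathbb R^m$ becomes conformal after composition with a suitable $C^1$ diffeomorphism, uniformly close to the identity.*

Our main tool has an analogue in [Zampieri, 1992]. There a nonnegative *auxiliary scalar coercive function* is controlled along the solutions of a differential equation. The solutions then cannot escape, so they can be continued for all time, and global invertibility follows. We place an auxiliary function on the set of possible derivatives, and we control it along a sequence of small perturbations. For an $n\times m$ matrix $P$ of rank $n$ our function is
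$$k(P):=n\ln\frac{\operatorname{tr}PP^T}{n}-\ln\det PP^T.\tag{1.3}$$
It vanishes exactly on the conformal matrices and, up to scaling, it is coercive. While $k$ stays bounded, one more perturbation lowers it by a fixed factor (Theorem 2.1). So the process can be continued indefinitely.

The reason why $k$ can be lowered is best seen for $n=2$, with $f$ complex valued. Then (1.2) reads $\sum_j(\partial_jf)^2=0$. If we alter only the derivative $v\in\mathbb C$ of $f$ in one direction $N$, the modulus of this sum has the form
$$|v^2+b|,\qquad b\ \text{fixed}.\tag{1.4}$$
Its level curves are Cassini ovals. Let $b\neq0$. For a suitable $N$, almost tangent to a fibre of $f$, the point $v$ lies on the narrow waist of one of these ovals. It is then the mean value of a closed path running strictly inside the oval, and a fast oscillation of $f$ makes the derivative follow that path. When $m=n$ there is no direction tangent to a fibre.

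Such oscillations, and their iteration to a $C^1$ limit, are due to [Nash, 1954] and [Kuiper, 1955]. They were developed into convex integration in [Gromov, 1986]. The observation that a dilatation may fail to be convex along rank-one directions is due to [Iwaniec, 1998], for square matrices.

For Liouville's theorem in equal dimensions, and for the theorems of Zorich and Rickman which go with it, we refer to [Rickman, 1993]. The closest work to ours is [Zorich, 2021a]. It argues for a positive answer to Gromov's question, and states that no nonconstant quasiconformal mapping $\mathbb R^3\to\mathbb R^2$ has a bounded domain as its image. Statement (B) contradicts this assertion, as we discuss in Section 5.

Statement (C) follows from a sharp Schwarz lemma (Theorem 4.1), proved by the method of [Ahlfors, 1938]. Smooth solutions of (1.2) are also known as semiconformal, or horizontally weakly conformal, mappings (see [Baird & Wood, 2003]). For them the identity we use is a form of the curvature equation of [O'Neill, 1966], so the smooth case of Theorem 4.1 may be familiar to specialists. To reach the class $C^2$ we mollify as in [Conti, De Lellis & Székelyhidi, 2012]. We leave open what happens in the intermediate classes $C^{1,\alpha}$.

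## 2. Lowering the distortion of submersions

Let $\mathcal M$ be the set of real $n\times m$ matrices of rank $n$, with the operator norm. For $P\in\mathcal M$ put $\lambda(P):=(\frac1n\operatorname{tr}PP^T)^{1/2}$, and let $\beta_1\le\dots\le\beta_n$ be the eigenvalues of $PP^T/\lambda(P)^2$. Their sum is $n$, so (1.3) becomes
$$k(P)=\sum_{i=1}^n(\beta_i-1-\ln\beta_i).\tag{2.1}$$
Thus $k\ge0$, and $k(P)\to0$ if and only if all $\beta_i\to1$. A bound $k(P)\le R$ confines the $\beta_i$ to a compact subset of $(0,+\infty)$. This is the coerciveness we need.

By *smooth* we mean $C^\infty$. Fix a smooth mapping $\omega:\mathbb R^m\to\mathcal M$. For a local diffeomorphism $\phi:\mathbb R^m\to\mathbb R^m$ define
$$P_\phi(x):=\omega(\phi(x))\,\phi'(x),\qquad k_\phi(x):=k(P_\phi(x)).\tag{2.2}$$

**Theorem 2.1.** *For every $R>0$ there is $\vartheta\in(0,1)$, depending only on $m,n,R$, with the following property. Suppose that (i) $\phi$ is a smooth local diffeomorphism of $\mathbb R^m$, (ii) $A$ is a compact subset of an open set $U$, and (iii) $k_\phi\le R$ on $U$. Then for every $\tau>0$ there is a smooth local diffeomorphism $\psi$, equal to $\phi$ outside a compact subset of $U$, such that everywhere*
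$$|\psi-\phi|\le\tau,\qquad k_\psi\le k_\phi+\tau,\qquad\|(\phi')^{-1}\psi'-I\|\le\min\{\tfrac12,\,k_\phi^{1/4}\},\tag{2.3}$$
*and moreover*
$$k_\psi\le\vartheta\,k_\phi+\tau\qquad\text{on }A.\tag{2.4}$$

**Proof.** The letters $c,C$ denote positive constants which depend only on $m,n,R$ and may change from line to line.

We use some facts about matrices, whose verification is postponed to the end. They involve a constant $\rho>0$ depending only on $m,n,R$. Let $P_0\in\mathcal M$ with $0<k(P_0)\le R$, and put $\lambda=\lambda(P_0)$, $\delta=k(P_0)^{1/2}$. Let $\mathcal U$ be the open set of the $n\times m$ matrices $P$ with
$$\|P-P_0\|<\rho\lambda\delta^{1/2},\qquad\|PP^T-P_0P_0^T\|<\rho\lambda^2\delta.\tag{2.5}$$
Then there are a unit vector $N\in\mathbb R^m$ and a smooth mapping $h:\mathcal U\times\mathbb R\times\mathbb R\to\mathbb R^n$ with the following properties. For $P\in\mathcal U$, $0\le s\le\rho$, $\theta\in\mathbb R$, and $\tilde P:=P+h(P,s,\theta)N^T$:

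**(a)** $h$ vanishes for $s=0$, and it is $2\pi$-periodic in $\theta$ with mean value zero;

**(b)** the singular values of $P$ and $\tilde P$ are at least $c\lambda$, and
$$|h|\le Cs\lambda\delta^{1/2},\qquad\|\tilde P\tilde P^T-PP^T\|\le Cs\lambda^2\delta;$$

**(c)** $k(\tilde P)\le k(P)-cs^2\delta^2$.

Let us deduce the theorem. Put $A':=\{x\in A:k_\phi(x)\ge\tau/2\}$. If this compact set is empty we take $\psi=\phi$. Otherwise write $\lambda(x):=\lambda(P_\phi(x))$ and $\delta(x):=k_\phi(x)^{1/2}$.

Take a cubical grid of mesh $r$. Let $Q_1,\dots,Q_p$ be its closed cubes which meet $A'$, and let $Q_i^*$ be the concentric open cubes of side $2r$. No point lies in more than $2^m$ of the $Q_i^*$. Choose $x_i\in Q_i\cap A'$, and let $\mathcal U_i,N_i,h_i$ correspond to $P_0=P_\phi(x_i)$.

The functions $\lambda$ and $\delta$ have positive minima on $A'$. By uniform continuity we can fix $r$ so small that the closure of each $Q_i^*$ lies in $U$ and, for $x\in Q_i^*$:

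- the ratios $\lambda(x)/\lambda(x_i)$ and $\delta(x)/\delta(x_i)$ belong to $[\frac12,2]$;
- the matrix $P_\phi(x)$ satisfies the inequalities defining $\mathcal U_i$ with $\rho/2$ in place of $\rho$.

Take smooth functions $\chi_i$ with compact support in $Q_i^*$, values in $[0,1]$, and $\chi_i=1$ on $Q_i$. Let $a\in(0,\rho]$ be a number to be chosen below. We construct smooth local diffeomorphisms $\phi_0=\phi,\phi_1,\dots,\phi_p$ such that
$$P_{\phi_i}(x)\in\mathcal U_j\qquad\text{for all }j\text{ and all }x\in Q_j^*.\tag{2.6}$$
Given $\phi_{i-1}$, abbreviate $P=P_{\phi_{i-1}}(x)$ and set
$$w(x,\theta):=P^T(PP^T)^{-1}\,h_i(P,a\chi_i(x),\theta)$$
on $Q_i^*$, and $w:=0$ elsewhere. For a large number $\ell$ define
$$\phi_i(x):=\phi_{i-1}(x)+\frac1\ell\,\phi_{i-1}'(x)\int_0^{\ell N_i\cdot x}w(x,\theta)\,d\theta.\tag{2.7}$$
By (a), nothing changes outside the support of $\chi_i$, and the primitive of $w$ in $\theta$ is periodic. Hence that primitive is bounded together with its $x$-derivatives. As $\ell\to+\infty$ we get, uniformly in $x$,
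$$\begin{gathered}\phi_i=\phi_{i-1}+o(1),\qquad\phi_i'=\phi_{i-1}'\bigl(I+wN_i^T+o(1)\bigr),\\ P_{\phi_i}=P+h_iN_i^T+o(1),\end{gathered}\tag{2.8}$$
where $w$ and $h_i$ are evaluated at $\theta=\ell N_i\cdot x$. On the support of $\chi_i$ the matrices $P+h_iN_i^T$ range in a compact subset of $\mathcal M$ independent of $\ell$. So (b) and (c) let us fix $\ell$ so large that, on $Q_i^*$, we have $|\phi_i-\phi_{i-1}|\le2^{-m}\tau$ and
$$\|P_{\phi_i}-P\|\le Ca\lambda(x)\delta(x)^{1/2},\qquad\|P_{\phi_i}P_{\phi_i}^T-PP^T\|\le Ca\lambda(x)^2\delta(x),\tag{2.9}$$
$$\|(\phi_{i-1}')^{-1}\phi_i'-I\|\le Ca\,\delta(x)^{1/2},\tag{2.10}$$
$$k_{\phi_i}\le k_{\phi_{i-1}}-ca^2\chi_i^2\,k_\phi+2^{-m-1}\tau.\tag{2.11}$$
These constants do not depend on $a$, $r$ or $i$.

Each point is affected by at most $2^m$ steps, and $\delta(x)\le R^{1/2}$ on $U$. Therefore we can choose $a$, depending only on $m,n,R$, so small that two things hold. First, the changes (2.9) add up to less than the margin $\rho/2$ left in (2.5), which preserves (2.6). Second, (2.10) gives
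$$\|(\phi')^{-1}\phi_i'-I\|\le\min\{\tfrac12,\,\delta(x)^{1/2}\}.$$
In particular $\phi_i$ is a local diffeomorphism, and the construction goes on up to $\psi:=\phi_p$.

By (2.11), $k_\psi\le k_\phi+\tau/2$ everywhere, so (2.3) holds. At each point of $A'$ some $\chi_i$ equals 1, and (2.4) follows there with $\vartheta=1-ca^2$ (positive if $a$ is small). On $A\setminus A'$ we have $k_\psi\le\tau$.

It remains to verify (a), (b) and (c). By scaling we may assume $\lambda=1$. We shall take $\rho=\gamma^2$, with $\gamma>0$ small in terms of $m,n,R$. Until $\gamma$ is fixed, all constants, including those in $O(\cdot)$, are independent of it.

Let $e_1,\dots,e_n$ be orthonormal eigenvectors of $G_0:=P_0P_0^T$, with eigenvalues $\beta_1\le\dots\le\beta_n$. By (2.1) these lie in $[c,n]$, and $\max_i|\beta_i-1|$ is comparable to $\delta$. Since $\sum(\beta_i-1)=0$, it follows that
$$c\delta\le1-\beta_1\le C\delta,\qquad c\delta\le\beta_n-1\le C\delta.\tag{2.12}$$
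As a function of $G=PP^T$, the auxiliary function has differential $E\mapsto\operatorname{tr}(SE)$, where
$$S:=\frac{n}{\operatorname{tr}G}\,I-G^{-1}.$$
Its second derivatives are bounded by $C$ on a ball of radius $c$ around $G_0$. All the symmetric matrices at which we evaluate it lie in that ball when $\gamma$ is small. At $G_0$ the matrix $S$ is $S_0=I-G_0^{-1}$. So for $P\in\mathcal U$
$$\|S_0\|\le C\delta,\qquad\|S-S_0\|\le C\gamma^2\delta.\tag{2.13}$$

Since $m>n$, there is a unit vector $V$ with $P_0V=0$. Put
$$t:=\gamma\delta^{1/2},\qquad N:=\Bigl(1-\frac{t^2}{\beta_n}\Bigr)^{1/2}V+\frac t{\beta_n}\,P_0^Te_n.$$
Then $|N|=1$ and $P_0N=te_n$. For $P\in\mathcal U$ let $v:=PN$ and $z:=Sv$. Formula (2.5) gives $|v-te_n|\le\gamma t$. By (2.12) and (2.13),
$$z=t\,(1-1/\beta_n)\bigl(e_n+O(\gamma)\bigr),\qquad|z|\ge c\gamma\delta^{3/2}.$$
Project $e_1$ orthogonally onto $z^\perp$ and normalize. We obtain a unit vector $u=e_1+O(\gamma)$, which depends smoothly on $P$ and satisfies
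$$u\cdot z=0,\qquad c\delta\le b\le C\delta,\quad\text{where } b:=-Su\cdot u.$$
Now define
$$h(P,s,\theta):=s\delta^{1/2}(\cos\theta)\,u+\frac{s^2\delta\,b}{4}\,(\cos2\theta)\,\frac z{|z|^2}.\tag{2.14}$$
Property (a) is clear. For $0\le s\le\gamma^2$ the second term has norm at most $Cs^2\delta^{1/2}/\gamma\le C\gamma s\delta^{1/2}$. Hence $|h|\le Cs\delta^{1/2}$, and
$$E:=\tilde P\tilde P^T-PP^T=vh^T+hv^T+hh^T$$
satisfies $\|E\|\le C\gamma s\delta$. For small $\gamma$ this proves (b). Finally
$$2z\cdot h=\tfrac12s^2\delta\,b\cos2\theta,\qquad Sh\cdot h=-s^2\delta\,b\cos^2\theta+O(\gamma s^2\delta^2).$$
The oscillating terms cancel in the sum, and Taylor's formula gives
$$k(\tilde P)-k(P)=2z\cdot h+Sh\cdot h+O(\|E\|^2)=-\tfrac12s^2\delta\,b+O(\gamma s^2\delta^2).$$
Since $b\ge c\delta$, we obtain (c) by fixing $\gamma$ small enough. ∎

## 3. Proving conformality up to a diffeomorphism

**Theorem 3.1.** *Let $Y$ be a smooth Riemannian manifold of dimension $n$, let $f_0:\mathbb R^m\to Y$ be a smooth submersion, and let $\varepsilon>0$. Then:*

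*(i) for every $K>1$ there is a real analytic diffeomorphism $\phi$ of $\mathbb R^m$ such that $f_0\circ\phi$ is $K$-quasiconformal;*

*(ii) there is a $C^1$ diffeomorphism $\phi$ of $\mathbb R^m$ such that $f_0\circ\phi$ is conformal.*

*In both cases $\phi$ can be chosen with*
$$|\phi(x)-x|\le\varepsilon\qquad\forall x\in\mathbb R^m.\tag{3.1}$$

**Proof.** We may assume $\varepsilon\le1$. Since $\mathbb R^m$ is contractible, the bundle $f_0^*TY$ has a smooth orthonormal frame. Let $\omega(x)\in\mathcal M$ be the matrix of $f_0'(x)$ in this frame. Then $P_\phi(x)$ in (2.2) is the matrix of $(f_0\circ\phi)'(x)$ in orthonormal bases.

It is enough to find *local* diffeomorphisms with the stated properties. Indeed (3.1) makes $\phi$ coercive, and a coercive $C^1$ local diffeomorphism of $\mathbb R^m$ is a diffeomorphism onto $\mathbb R^m$ (Hadamard's theorem; see [Zampieri, 1992], Corollary 4.5).

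We first show that for each $\eta\in(0,1]$ there is a smooth local diffeomorphism $\phi_*$ with
$$k_{\phi_*}(x)\le\eta,\qquad|\phi_*(x)-x|\le\varepsilon/2\qquad\forall x.\tag{3.2}$$
Starting from the identity, we work successively, for $j=1,2,\dots$, on the sets
$$A_j:=\{j-1\le|x|\le j\},\qquad U_j:=\{j-2<|x|<j+1\}.$$
Let $\phi$ be the mapping obtained before the $j$-th step. Put $R:=1+\sup_{U_j}k_\phi$, and take $\vartheta$ from Theorem 2.1. Choose an integer $p\geq1$ with $\vartheta^pR\le\eta/2$, and then $\tau>0$ with $p\tau\le2^{-j-1}\min\{\eta,\varepsilon\}$.

Apply Theorem 2.1 $p$ times with $A_j,U_j,\tau$. This is allowed because the auxiliary function stays below $R$ on $U_j$. At the end it is at most $\eta/2+2^{-j-1}\eta$ on $A_j$, and it has nowhere increased by more than $2^{-j-1}\eta$. The mapping has moved by at most $2^{-j-1}\varepsilon$. Each bounded set meets only finitely many $U_j$, so the limit $\phi_*$ is a smooth local diffeomorphism, and it satisfies (3.2).

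To prove (i), choose $\eta$ so small that $k(P)\le2\eta$ implies $\beta_n\le K^2\beta_1$. We use the approximation theorem of [Whitney, 1934]: for every continuous $\zeta:\mathbb R^m\to(0,+\infty)$ there is a real analytic $\phi$ with $|\phi-\phi_*|+\|\phi'-\phi_*'\|<\zeta$. If $\zeta$ is small enough, then $\phi$ is a local diffeomorphism, $k_\phi\le2\eta$, and (3.1) holds.

To prove (ii), let $\phi_0:=\phi_*$ with $\eta=1$, and let $\vartheta$ correspond to $R=2$. Obtain $\phi_j$ from $\phi_{j-1}$ by Theorem 2.1 with
$$A=\{|x|\le j\},\qquad U=\mathbb R^m,\qquad\tau=\varepsilon\,2^{-j-1}\vartheta^j.$$
By (2.3) we have $k_{\phi_j}\le2$ everywhere, so the same $\vartheta$ serves for all $j$. Also, $\phi_j$ converges uniformly to a mapping $\phi$ which satisfies (3.1).

Fix a closed ball. For all large $j$, formula (2.4) gives on it
$$\vartheta^{-j}k_{\phi_j}\le\vartheta^{-(j-1)}k_{\phi_{j-1}}+2^{-j-1}.$$
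Hence $k_{\phi_j}\le M\vartheta^j$ on the ball, for some $M$ independent of $j$. By the last inequality in (2.3),
$$\phi_{j+1}'=\phi_j'\,(I+E_j),\qquad\|E_j\|\le\min\{\tfrac12,\,M^{1/4}\vartheta^{j/4}\}.\tag{3.3}$$
These bounds are summable. Thus the matrices $\phi_j'$ and their inverses converge uniformly on the ball. It follows that $\phi$ is a $C^1$ local diffeomorphism, and $k_\phi=\lim k_{\phi_j}=0$. By (2.1), $f_0\circ\phi$ is conformal. ∎

The next consequence shows that no theorem of Liouville or Picard type holds in these classes, whatever the target.

**Corollary 3.2.** *Every connected smooth Riemannian manifold $Y$ of dimension $n\ge2$, without boundary, is the range of a conformal $C^1$ submersion defined on $\mathbb R^{n+1}$. For each $K>1$ it is also the range of a smooth $K$-quasiconformal submersion defined on $\mathbb R^{n+1}$.*

**Proof.** By Theorem 3.1 we only need one smooth submersion onto $Y$. Choose a smooth positive function $r$ on $Y$ such that $\exp_p$ maps the ball of radius $r(p)$ in $T_pY$ diffeomorphically onto an open set $W_p$. Countably many $W_p$ cover $Y$. Let $\alpha:\mathbb R\to Y$ be a smooth path through their centres, and let $J(t):\mathbb R^n\to T_{\alpha(t)}Y$ be a smooth family of linear isometries. The mapping
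$$f_0(y,t):=\exp_{\alpha(t)}\Bigl(r(\alpha(t))\,J(t)\,\frac y{\sqrt{1+|y|^2}}\Bigr),\qquad(y,t)\in\mathbb R^n\times\mathbb R,$$
is onto $Y$, and its partial derivative in $y$ is invertible. ∎

## 4. Two continuous derivatives

With one more derivative, conformal mappings become rigid. In this section critical points are allowed, and $B^m$ is the open unit ball of $\mathbb R^m$.

**Theorem 4.1.** *If $f\in C^2(B^m;B^n)$ is conformal, then*
$$\|f'(x)\|\le\frac{1-|f(x)|^2}{1-|x|^2}\qquad\forall x\in B^m.\tag{4.1}$$

The orthogonal projection gives equality at the origin.

**Proof.** It suffices to treat $x\mapsto f(rx)$ for $r<1$, and then let $r\to1$. So we may assume that the continuous function
$$x\mapsto\lambda(x)\,\frac{1-|x|^2}{1-|f(x)|^2}\tag{4.2}$$
tends to $0$ as $|x|\to1$, and also that it is not identically zero. Its reciprocal is then a coercive auxiliary function on the open set where $\lambda>0$, and (4.2) attains a maximum $\mu>0$. We must show that $\mu\le1$.

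Composition with Möbius automorphisms of the two balls preserves conformality and the values of (4.2). Thus we may assume that the maximum is attained at $0$ and that $f(0)=0$.

Put $g:=f_1+if_2$. Below, the dot denotes the complex bilinear product and $|\cdot|$ the Hermitian norm. Formula (1.2) gives $\nabla g\cdot\nabla g=0$ and $|\nabla g|^2=2\lambda^2$. Since $|g|\le|f|$,
$$|\nabla g(x)|^2\le\Psi(x):=2\mu^2\,\frac{(1-|g(x)|^2)^2}{(1-|x|^2)^2}+|x|^4,\tag{4.3}$$
with equality only at $x=0$. The function $\Psi$ is of class $C^2$, and
$$\Psi(x)=2\mu^2+4\mu^2\bigl(|x|^2-|g'(0)x|^2\bigr)+o(|x|^2).\tag{4.4}$$

Consider for a moment any smooth complex function $w$. Denote its partial derivatives by subscripts, and sum over repeated indices. Set
$$\Lambda:=w_l\bar w_l,\qquad q:=w_lw_l,\qquad p_i:=w_{ij}\bar w_j,\qquad L:=w_i\bar w_j\,\partial_i\partial_j.$$
For a real function $\varphi$, the number $L\varphi$ is the sum of the values of its Hessian form at $\nabla\operatorname{Re}w$ and $\nabla\operatorname{Im}w$. So $L\varphi\le0$ at an interior maximum. Differentiation gives
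$$\nabla\Lambda=2\operatorname{Re}p,\qquad w_iw_{il}=\tfrac12q_l,\qquad w_iw_{ijl}=\tfrac12q_{jl}-w_{ij}w_{il},$$
and consequently
$$\begin{aligned}L\Lambda&=2\operatorname{Re}(w_iw_{ijl}\bar w_j\bar w_l)+\tfrac14|\nabla q|^2+|p|^2\\&=3|\operatorname{Im}p|^2-\tfrac14|\nabla\Lambda|^2+\tfrac14|\nabla q|^2+\operatorname{Re}(q_{jl}\bar w_j\bar w_l).\end{aligned}\tag{4.5}$$

We apply this to $w=g*\chi_\epsilon$, where $\chi_\epsilon$ is a standard mollifier of radius $\epsilon$. We show below that, as $\epsilon\to0$,
$$q_{jl}\to0\qquad\text{uniformly on }|x|\le\tfrac12.\tag{4.6}$$
Let $x_\epsilon$ be a maximum point of $\Lambda-\Psi$ on that ball. By (4.3), $x_\epsilon\to0$. For small $\epsilon$ we therefore have
$$\nabla\Lambda(x_\epsilon)=\nabla\Psi(x_\epsilon)\to0,\qquad L\Lambda(x_\epsilon)\le L\Psi(x_\epsilon).$$
Formulas (4.5) and (4.6) yield $\liminf L\Lambda(x_\epsilon)\ge0$. On the other hand $\nabla f_1(0)$ and $\nabla f_2(0)$ are orthogonal and have length $\mu$, so (4.4) gives
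$$\lim_{\epsilon\to0}L\Psi(x_\epsilon)=16\,\mu^4(1-\mu^2).$$
Hence $\mu\le1$.

Only (4.6) is still to be checked. The mapping $a:=\nabla g$ is of class $C^1$, and $a\cdot a=0$. Thus
$$q(x)=-\frac12\iint\bigl(a(y)-a(z)\bigr)\cdot\bigl(a(y)-a(z)\bigr)\,\chi_\epsilon(x-y)\chi_\epsilon(x-z)\,dy\,dz.$$
Fix $x_0$ with $|x_0|\le\frac12$. If we replace $a(y)-a(z)$ by $a'(x_0)(y-z)$, the integral becomes independent of $x$. For $y,z$ within $\epsilon$ of $x_0$, this replacement changes the dot product by $o(\epsilon^2)$, uniformly in $x_0$. The second $x$-derivatives of the kernel have $L^1$ norm $O(\epsilon^{-2})$ in $(y,z)$. So $q_{jl}(x_0)=o(1)$ uniformly. ∎

We can now prove statement (C), in a stronger form.

**Corollary 4.2.** *Let $f\in C^2(\mathbb R^m;\mathbb R^n)$ be conformal and nonconstant. Then its range is dense in $\mathbb R^n$. If $n=2$ it omits at most one point.*

**Proof.** Let $F:\mathbb R^m\to B^n$ be conformal and of class $C^2$. Applying (4.1) at the origin to $x\mapsto F(x_0+Rx)$ gives $\|F'(x_0)\|\le1/R$ for all $R>0$. So $F$ is constant.

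If the range of $f$ missed a ball, composition with a Möbius transformation would give such an $F$. If $n=2$ and $f$ omitted two points, we would get one by lifting $f$ through the holomorphic covering of the twice punctured plane by the disc. In either case $f$ would be constant. ∎

## 5. A bounded example

We finish by exhibiting the mappings in (A) and (B). Write $x=(y,t)\in\mathbb R^n\times\mathbb R$ and consider
$$f_0(y,t):=\frac y{\sqrt{1+|y|^2}}.\tag{5.1}$$
This is a real analytic submersion onto $B^n$, with
$$\sigma_1=\dots=\sigma_{n-1}=(1+|y|^2)^{-1/2},\qquad\sigma_n=(1+|y|^2)^{-3/2}.\tag{5.2}$$
So it satisfies (1.1) for no $K$.

Let $f:=f_0\circ\phi$, with $\phi$ from Theorem 3.1 (ii). Then $f$ is a $C^1$ submersion onto $B^n$, and (1.2) holds at every point with $\lambda(x)>0$. This proves (A). Each fibre of $f$ is a curve lying within $\varepsilon$ of a line parallel to the $t$-axis. By Corollary 4.2, $f$ is not of class $C^2$.

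Taking $\phi$ from Theorem 3.1 (i) instead, we get a real analytic $K$-quasiconformal submersion onto $B^n$. This proves (B).

For $n=2$ the latter mapping is smooth and nowhere degenerate, as assumed in the argument of [Zorich, 2021a]. It is therefore a counterexample to the theorem stated in Section 4 of that paper. That argument builds a surface out of lifted rays and needs its area to grow at most quadratically, an estimate which is supported there only by informal geometric considerations.
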